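\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{fact*}{Fact}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}

\title[No Luzin or Sierpi\'nski sets]{No Luzin or Sierpi\'nski sets:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Judah and Shelah that there may be
non-meager and non-null sets of size $\aleph_1$ while Luzin and Sierpi\'nski
sets do not exist. The preservation theorems for measure and for category are
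replaced by one elementary induction, which serves for both.
\end{abstract}

\maketitle

This note concerns small sets of reals that are neither meager nor null. Our
reals are the points of $2^\omega$, and we take \cite{Ku} and \cite{BJ} as
references for basic forcing.

Write $\M$ for the ideal of meager sets and $\N$ for the ideal of null sets.
Throughout, $\I$ is either one of them, and $U(\I)$ is the least size of a set
of reals outside $\I$.

An uncountable set that has countable intersection with each member of $\I$ is
called a \emph{Luzin set} when $\I=\M$, and a \emph{Sierpi\'nski set} when
$\I=\N$. No uncountable subset of such a set belongs to $\I$, which gives the
following.

\begin{fact*}
A Luzin set yields $U(\M)=\aleph_1$, and a Sierpi\'nski set yields
$U(\N)=\aleph_1$. \qed
\end{fact*}

In \cite{Sh1} Shelah showed that the first implication cannot be reversed.
Stepr\=ans asked about the second, and in \cite{JS} Judah and Shelah refuted
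both converses in a single model.

\begin{main}
If\/ $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZFC}$ together with
$U(\M)=U(\N)=\aleph_1$ and the non-existence of Luzin sets and of Sierpi\'nski
sets.
\end{main}

Their model is obtained by iterating Miller forcing, and we keep it. The easy
half of their proof is that a Miller real destroys old Luzin and Sierpi\'nski
sets. Lemma~\ref{kill} below is their argument, with its two cases merged.

The hard half is that the old reals become neither meager nor null. For this,
\cite{JS} quotes two preservation theorems from \cite{Go}. The hypotheses of
each must then be verified for Miller forcing, and for measure this is a
further theorem, from \cite{BJS}. Later accounts of this machinery are
\cite{KS} and \cite{Sc}. Zapletal \cite{Z2} has another proof for measure,
through a descriptive set theoretic representation of the iteration and the
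Cenzer--Mauldin theorem on coanalytic inductive definitions.

We will prove the hard half without any of these results. Over a countable
model, add first the Miller reals and then a Cohen or random real $x$. Each
Miller real is still unbounded over $x$ and the earlier ones. This alone lets
us hold $x$ fixed and change the Miller reals of the countable model into the
true ones. No measure estimates or interpretations of names are needed.

The idea that successively unbounded reals can stand in for the Miller sequence
comes from Zapletal \cite{Z1,Z3}, where it takes the form of a dichotomy for
definable sets. Lemma~\ref{tree} is the familiar construction behind Kechris's
theorem on superperfect sets \cite{Ke}. The induction in Lemma~\ref{iter} is
patterned on Shelah's proof that properness is preserved \cite[III]{Sh2}. For
category alone, arguments of that pattern were known; see \cite[\S5]{KS}, and
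compare \cite[\S2]{HSZ}.

\begin{definition}
A \emph{Miller tree} is a nonempty tree $T\subseteq\omega^{<\omega}$ of
strictly increasing sequences in which every node extends to a \emph{splitting
node}, that is, a node with infinitely many immediate successors. Miller
forcing \cite{Mi} consists of these trees, ordered by inclusion. In all our
forcings, smaller conditions are stronger.

Let $\langle P_\alpha:\alpha\le\omega_2\rangle$ be the countable support
iteration of Miller forcing, and let $P=P_{\omega_2}$. A condition
$p\in P_\alpha$ is a function on a countable subset of $\alpha$, with $p(\xi)$
a $P_\xi$-name for a Miller tree. For a generic $G\subseteq P$, put
$G_\alpha=G\cap P_\alpha$, and let $m_\alpha\in\omega^\omega$ be the Miller
real added over $V[G_\alpha]$.
\end{definition}

The only result on this iteration that we quote is the basic one: $P$
preserves $\omega_1$, and under CH it has the $\aleph_2$-chain condition
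(\cite{Mi}, \cite[III]{Sh2}).

\begin{definition}
For strictly increasing $m\in\omega^\omega$, put
\begin{align*}
Z_\M(m)&=\{x: x(m(i))=0\text{ for all but finitely many }i\},\\
Z_\N(m)&=\{x: x\text{ vanishes on }[m(i),m(i)+i)
            \text{ for infinitely many }i\}.
\end{align*}
The first set is a countable union of closed nowhere dense sets, and the
second is null because $\sum_i2^{-i}<\infty$. So $Z_\I(m)\in\I$.
\end{definition}

\begin{lemma}\label{kill}
If $Y\subseteq2^\omega$ is not in $\I$, then Miller forcing forces that $Y$
meets $Z_\I(\dot m)$, where $\dot m$ names the generic real.
\end{lemma}

\begin{proof}
Given a condition $T$, thin it out so that every non-splitting node has just
one immediate successor. For $s$ splitting and $s\cat k\in T$, let $t$ be the
first splitting node with $s\cat k\subseteq t$, and put
\[
F(s,k)=\begin{cases}
\{t(i):|s|\le i<|t|\}&\text{if }\I=\M,\\
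[k,k+|s|)&\text{if }\I=\N.
\end{cases}
\]
This is a finite subset of $[k,\infty)$, so for fixed $s$ infinitely many $k$
give pairwise disjoint sets. Hence every $x$ outside a set in $\I$ vanishes on
$F(s,k)$ for infinitely many $k$. Indeed, such $x$ form a dense $G_\delta$ set,
and for $\I=\N$ we have infinitely many independent events of probability
$2^{-|s|}$.

Choose $x\in Y$ that has this property for all splitting $s$. Whenever $x$ does
not vanish on $F(s,k)$, delete $s\cat k$ and its extensions from $T$. What
remains is a Miller tree, and it forces $x\in Z_\I(\dot m)$.
\end{proof}

\begin{corollary}\label{none}
If\/ $V$ satisfies $\mathrm{CH}$, then $V[G]$ has no Luzin sets and no
Sierpi\'nski sets.
\end{corollary}

\begin{proof}
Otherwise choose distinct points $x_\xi$, $\xi<\omega_1$, of such a set, and
let $\I$ be the corresponding ideal. By the chain condition, this sequence lies
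in $V[G_\alpha]$ for some $\alpha<\omega_2$. No tail $\{x_\xi:\xi\ge\eta\}$
belongs to $\I$ in $V[G]$, so none does in $V[G_\alpha]$. By Lemma~\ref{kill},
the set $Z_\I(m_\alpha)\in\I$ meets every tail. It therefore contains
uncountably many $x_\xi$, a contradiction.
\end{proof}

We turn to the hard half.

\begin{definition}
Let $K$ be the forcing of Borel sets outside $\I$, so that $K$ is Cohen or
random forcing. Put $R_\alpha=P_\alpha*\dot K$, with $K$ computed in
$V[G_\alpha]$, and $R=R_{\omega_2}$. Let $\dot y$ name the real added by
$\dot K$. We regard $P$ as a subset of $R$.

A real that is Cohen or random over $V[G]$ is so over $V[G_\alpha]$. Thus
$R_\alpha$ is a complete suborder of $R$, and it gives the intermediate model
$V[G_\alpha][y]$. In particular, $\dot y$ and the $\dot m_\xi$ with
$\xi<\alpha$ may be taken to be $R_\alpha$-names.

Call $f\in\omega^\omega$ \emph{unbounded} over a model if no function in that
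model bounds $f$ pointwise.
\end{definition}

\begin{fact}\label{unb}
For $\alpha<\omega_2$, $R$ forces that $m_\alpha$ is unbounded over
$V[G_\alpha][y]$.
\end{fact}

\begin{proof}
For any function $g$, even one outside $V[G_\alpha]$, the trees whose stem
exceeds $g$ somewhere are dense in the Miller forcing of $V[G_\alpha]$. If $y$
is Cohen, then by the product lemma $m_\alpha$ is generic for this forcing over
$V[G_\alpha][y]$, and we are done. If $y$ is random, then each function in
$V[G_\alpha][y]$ is bounded by one in $V[G_\alpha]$, so genericity over
$V[G_\alpha]$ suffices.
\end{proof}

\begin{lemma}\label{tree}
Let $W$ be a countable transitive model of enough of\/ $\mathrm{ZFC}$, and let
$Q\in W$ force that $\dot f\in\omega^\omega$ is strictly increasing and
unbounded over $W$. For each $r\in Q$ there is a Miller tree $T$ such that
every branch of $T$, in any extension of the universe, equals $\dot f^H$ for
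some $W$-generic $H\subseteq Q$ containing $r$.
\end{lemma}

\begin{proof}
For $c\in Q$, consider the tree of all $s$ such that some extension of $c$
forces $s\subset\dot f$. It lies in $W$, and $c$ forces $\dot f$ to be a branch
of it. As $\dot f$ is unbounded, this tree has a splitting node $s(c)$.

List the dense subsets of $Q$ in $W$ as $D_0,D_1,\dots$. Define $c_\sigma$ for
$\sigma\in\omega^{<\omega}$, beginning with $c_\emptyset=r$. Given $c_\sigma$,
choose distinct numbers $k_j$ and conditions $c_{\sigma\cat j}\le c_\sigma$ in
$D_{|\sigma|}$, for $j<\omega$, such that
\[
c_{\sigma\cat j}\Vdash s(c_\sigma)\cat k_j\subset\dot f.
\]
Then $s(c_{\sigma\cat j})$ extends $s(c_\sigma)\cat k_j$. So the initial
segments of the $s(c_\sigma)$ form a Miller tree $T$, and each branch of $T$ is
$\bigcup_ns(c_{z\res n})$ for some $z\in\omega^\omega$. Let $H$ be the filter
generated by the conditions $c_{z\res n}$.
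\end{proof}

\begin{definition}\label{correct}
In $V$, fix a real $x$ and a countable $N\prec H(\theta)$ containing the
iteration, where $\theta$ is large and regular. Forcing over $N$ is understood
through its transitive collapse.

Let $\alpha\le\omega_2$ be in $N$. An $N$-generic filter $H\subseteq R\cap N$
that lies in $V[G_\alpha]$ is \emph{$\alpha$-correct} if
\[
\dot y^H=x\qquad\text{and}\qquad
\dot m_\xi^H=m_\xi\ \text{ for all }\xi\in N\cap\alpha.
\]
Here the $m_\xi$ are the true Miller reals, given by $G_\alpha$. A condition in
$R\cap N$ is \emph{$\alpha$-possible} if it belongs to an $\alpha$-correct
filter.
\end{definition}

\begin{lemma}\label{iter}
Let $\alpha\le\beta\le\omega_2$ be in $N$, let $\dot r$ be a $P_\alpha$-name,
and let $q\in P_\alpha$ force that $\dot r$ is $\alpha$-possible. Then some
$q'\in P_\beta$ with $q'\res\alpha=q$ forces that $\dot r$ is $\beta$-possible.
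\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $\alpha$, $q$ and $\dot r$ at once. The
case $\alpha=\beta$ is trivial, so let $\alpha<\beta$.

Suppose that $\beta$ is a successor. By the induction hypothesis we may assume
$\beta=\alpha+1$. Work in $V[G_\alpha]$ with $q\in G_\alpha$, and take an
$\alpha$-correct $H$ containing $r$. Let $W=N[H\cap R_\alpha]$, and let $Q$ be
the quotient forcing $R/(H\cap R_\alpha)$ of $W$. Thus $r\in Q$, and the
$W$-generic filters on $Q$ are the $N$-generic filters on $R$ that extend
$H\cap R_\alpha$. Fact~\ref{unb} holds in $N$, so Lemma~\ref{tree} applies to
$\dot m_\alpha$ and $r$, and gives a tree $T$. Extend $q$ to $q'$ by letting
$q'(\alpha)$ name $T$. If $q'\in G_\beta$, then $m_\alpha$ is a branch of $T$.
So $m_\alpha=\dot m_\alpha^{H'}$ for some $N$-generic $H'$ that contains $r$
and extends $H\cap R_\alpha$. As $H'$ and $H$ agree on $R_\alpha$-names, $H'$
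is $\beta$-correct.

Suppose that $\beta$ is a limit. Take $\alpha=\alpha_0<\alpha_1<\cdots$ in
$N\cap\beta$ and cofinal there, and list the dense subsets of $R$ in $N$ as
$D_0,D_1,\dots$. Starting with $q_0=q$ and $\dot r_0=\dot r$, we choose
$q_n\in P_{\alpha_n}$ forcing that $\dot r_n$ is $\alpha_n$-possible. A correct
filter containing $r_n$ is generic, so it contains an extension of $r_n$ in
$D_n$. Let $\dot r_{n+1}$ be a $P_{\alpha_n}$-name for such an extension. Then
$q_n$ forces it to be $\alpha_n$-possible, and the induction hypothesis gives
$q_{n+1}$ with $q_{n+1}\res\alpha_n=q_n$.

Put $q'=\bigcup_nq_n$. If $q'\in G_\beta$, then $r=r_0\ge r_1\ge\cdots$
generates an $N$-generic filter $H$. Let $\xi\in N\cap\beta$ and $i<\omega$.
For large $n$ we have $\xi<\alpha_n$, and $r_n$ decides $\dot y(i)$ and
$\dot m_\xi(i)$. Being $\alpha_n$-possible, it gives them the values $x(i)$ and
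$m_\xi(i)$. Hence $H$ is $\beta$-correct.
\end{proof}

It remains to note that the Miller reals determine the generic filter.

\begin{fact}\label{same}
If $H\in V[G]$ is $\omega_2$-correct, then $H\cap P\subseteq G$.
\end{fact}

\begin{proof}
We show $H\cap P_\alpha\subseteq G$ by induction on $\alpha\le\omega_2$ in $N$.
Let $p\in H\cap P_\alpha$ and $\xi\in\dom p$, so that $\xi\in N\cap\alpha$. If
$s$ is a finite initial segment of $m_\xi$, then some $p'\le p$ in $H\cap P$
forces $s\subset\dot m_\xi$. Then $p'\res\xi$ forces $s\in p(\xi)$, and
$p'\res\xi\in H\cap P_\xi\subseteq G$.

So $m_\xi$ is a branch of $p(\xi)^G$ for every $\xi\in\dom p$. Take $q\in G$
forcing this, with $\dom q\supseteq\dom p$. For each $\xi\in\dom p$ we have
$q\res\xi\Vdash q(\xi)\subseteq p(\xi)$, since otherwise an extension of $q$
would force $\dot m_\xi$ through a node outside $p(\xi)$. Thus $q\le p$, and
$p\in G$.
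\end{proof}

\begin{corollary}\label{old}
$P$ forces that $V\cap2^\omega\notin\I$.
\end{corollary}

\begin{proof}
Suppose that $p\Vdash V\cap2^\omega\subseteq\dot B$, where $\dot B$ is a
$P$-name for a Borel set in $\I$, given by a code. Choose $N$ as in
Definition~\ref{correct} with $p,\dot B\in N$. In $V$, take an $N$-generic
$H_0\subseteq R\cap N$ containing $p$, and put $x=\dot y^{H_0}$. For this $x$,
the condition $p$ is $0$-possible. By Lemma~\ref{iter}, some $q\in P$ forces
that $p$ is $\omega_2$-possible.

Let $G$ be generic with $q\in G$, and let $H$ be an $\omega_2$-correct filter
containing $p$. Each digit of the code of $\dot B$ is decided by a member of
$H\cap P$, so Fact~\ref{same} gives $\dot B^H=\dot B^G$, as well as $p\in G$.
Since $x\in V$, it follows that $x\in\dot B^H$. But $R$ forces
$\dot y\notin\dot B$, so $x=\dot y^H\notin\dot B^H$, a contradiction.
\end{proof}

The two corollaries give the result.

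\begin{theorem}
$\mathrm{Con(ZF)}$ implies the consistency of\/ $\mathrm{ZFC}$ with
$U(\M)=U(\N)=\aleph_1$ and with no Luzin or Sierpi\'nski sets.
\end{theorem}

\begin{proof}
Force with $P$ over $L$. The old reals form a set of size $\aleph_1$, which by
Corollary~\ref{old} is neither meager nor null. Countable sets are meager and
null, so $U(\M)=U(\N)=\aleph_1$. Corollary~\ref{none} excludes Luzin and
Sierpi\'nski sets.
\end{proof}

\begin{remark}
In Corollary~\ref{old}, $x$ can be any real that is $K$-generic over $N$,
because $p$ is compatible with every condition in $R_0$. Every set outside $\I$
contains such a real. So the same proof gives the known stronger fact that $P$
keeps every non-meager set non-meager and every non-null set non-null.
\end{remark}

\end{document}
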